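\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divi}{div}

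\begin{document}

\title[The b-log minimal model program in the optimal range]{The b-log minimal model program in the optimal range, and normal crossing b-terminal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal model program for b-log varieties was set up by Chan et al.\ for b-divisors with coefficients in $[0,1)$. We find its exact range in $[0,1]$: b-canonical models exist for all b-divisors with coefficients in a set $I$ if and only if $1\notin I$ or $I$ satisfies the descending chain condition. We also answer their question whether a b-terminal resolution can be chosen to have simple normal crossings. For arbitrary b-divisors the threshold is the coefficient $2/3$. For a Brauer class in dimension at least three, every model has such a resolution if and only if all ramification indices are at most $3$. On threefolds, modular symbols give a further, birational, obstruction.
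\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a function field $K$ of dimension $n$ over an algebraically closed field $\bk$ of characteristic zero. A b-divisor $\bfD$ prescribes a coefficient $d_E$ for every divisorial valuation $E$ of $K$, and so has a trace $\bfD_X$ on each model $X$. Chan, Chan, de Thanhoffer de V\"olcsey, Ingalls, Jabbusch, Kov\'acs, Kulkarni, Lerner, Nanayakkara, Okawa and Van den Bergh \cite{C+17} developed the minimal model program for $K_X+\bfD_X$, the \emph{b-log MMP}, for rational coefficients in $[0,1)$. Its steps are those of the log MMP. It becomes a birational theory of $(K,\bfD)$ because of their resolution theorem, which says that every model is dominated by a $\Q$-factorial b-terminal one. In this paper we determine how far the hypothesis of that theorem can be weakened, and when its conclusion can be strengthened to simple normal crossings (snc).

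The log MMP allows the coefficient $1$, and so do natural b-divisors, such as those which record ramification of infinite order. Both proofs in \cite{C+17} break down here, since they extract all exceptional divisors of non-positive b-discrepancy, and there may be infinitely many. Along the reduced boundary one can only ask for b-canonical singularities. So we call $(Y,\bfD)$ \emph{admissible} if $Y$ is $\Q$-factorial, $(Y,\bfD_Y)$ is dlt, and $(Y,\bfD)$ is b-canonical everywhere and b-terminal outside $\lfloor\bfD_Y\rfloor$. For coefficients less than $1$ this means $\Q$-factorial and b-terminal.

\begin{theorem}\label{th:range}
Let $n\ge2$ and let $I\subset[0,1]$ be a set of real numbers containing $0$. The following are equivalent.
\begin{enumerate}
\item Either $1\notin I$, or $I$ satisfies the descending chain condition (DCC).
\item For every b-divisor $\bfD$ on $K$ with coefficients in $I$ and every model $X$, there is a projective birational morphism $Y\to X$ with $(Y,\bfD)$ admissible.
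\item Every b-divisor on $K$ with coefficients in $I$ has at least one projective b-canonical model.
\end{enumerate}
\end{theorem}

The positive part comes from Theorem~\ref{th:criterion}, which gives a necessary and sufficient condition for a single snc b-log variety, with no hypothesis on its coefficients. With the resolution in hand, the recent theorems on minimal models and abundance for log canonical pairs \cite{OA1,OA2} give the rest of the program. These preprints are used only for Theorem~\ref{th:mmp}(1) and Corollary~\ref{cor:rost}. Write $R(K,\bfD)$ for the b-log canonical ring.

\begin{theorem}\label{th:mmp}
Let $n\ge 2$ and $0\in I\subset[0,1]\cap\Q$.
\begin{enumerate}
\item Suppose that $1\notin I$ or that $I$ satisfies the DCC, and let $\bfD$ have coefficients in $I$. Then $\bfD$ has a projective admissible model which is either a Mori fibre space or a minimal model with semi-ample log canonical divisor. The ring $R(K,\bfD)$ is finitely generated.
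\item Otherwise there is a b-divisor with coefficients in $I$ for which $R(K,\bfD)$ is not finitely generated.
\end{enumerate}
\end{theorem}

Immediately after their resolution theorem, the authors of \cite[\S2.2]{C+17} ask whether there is always a resolution which is both snc and b-terminal. We give the exact answer for sets of coefficients, and for each b-divisor $\bfD_\alpha$ attached to a Brauer class $\alpha$. The coefficients of $\bfD_\alpha$ are $1-1/r_E$, where $r_E$ is the ramification index of $\alpha$ along $E$.

\begin{theorem}\label{th:snc}
Let $n\ge2$ and $0\in I\subset[0,1)$. Every b-log variety with function field $K$ and coefficients in $I$ has an snc b-terminal resolution if and only if $I\subset[0,2/3)$.
\end{theorem}

\begin{theorem}\label{th:brauer}
Let $n\ge3$ and $\alpha\in\Br K$. The following are equivalent for $\bfD_\alpha$.
\begin{enumerate}
\item $r_E\le3$ for every divisorial valuation $E$ of $K$.
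\item Every model of $K$ has an snc b-terminal resolution.
\item Every projective model of $K$ has a b-terminal resolution which is smooth in codimension two.
\end{enumerate}
In particular, (2) holds whenever $2\alpha=0$ or $3\alpha=0$.
\end{theorem}

In dimension two, (2) holds for every $\alpha$; see \cite{CI05} and Remark~\ref{rem:surface}. In higher dimension there may be no snc b-terminal model at all.

\begin{theorem}\label{th:none}
\leavevmode
\begin{enumerate}
\item For every $K$ with $n\ge3$ and every $r\ge4$, there is a cyclic division algebra of degree $r$ over $K$ all of whose projective b-terminal models are singular in codimension two.
\item For every prime $p\ge11$ there is a cyclic division algebra of degree $p$ over $\bk(\PP^3)$ which has no projective snc b-terminal model, although it is snc on $\PP^3$ and b-terminal outside finitely many points. For $p=11$ one may take the symbol $(x,F)_{11}$, where $F\in\bk[x,y,z]$ is a general polynomial of degree three.
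\end{enumerate}
\end{theorem}

We now discuss earlier work. Terminal resolutions of Brauer pairs were constructed by Chan and Ingalls for surfaces \cite{CI05}, by Nanayakkara for classes of order two \cite{Na}, and in \cite{C+17} in general. Grieve and Ingalls \cite{GI21} proved that the log canonical ring does not depend on the b-canonical model. Chan and Ingalls \cite{CI21} found that terminal Brauer pairs on arithmetic surfaces can have singular centres. The mechanism behind this is the one we meet at points of codimension two.

The closest precedent for the positive part of Theorem~\ref{th:range} is due to Hacon, M\textsuperscript{c}Kernan and Xu \cite[\S5]{HMX13}. In order to compute volumes, they replace a b-divisor with DCC coefficients by a smaller one which is, in the present language, b-canonical on some snc model. The idea that the DCC controls toroidal valuations is theirs. Here the b-divisor is left unchanged, and we also prove an exact criterion and a converse.

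For cyclic covers of surfaces, an snc b-terminal model is a simultaneous resolution in the sense of Abhyankar. He showed that these exist in degrees $2$ and $3$ but need not exist in larger prime degrees \cite{Ab56}, and Abhyankar and Gu treated all degrees greater than $3$ \cite{AG08}. A negative answer to the unrestricted question is thus implicit in their work. The two patterns of blow-ups in Proposition~\ref{prop:positive} and Lemma~\ref{lem:cycle} are modelled on that theory. The symbols used for Theorem~\ref{th:none}(2) are Manin's modular symbols, in the form which Kontsevich, Pestun and Tschinkel \cite{KPT23} introduced into equivariant birational geometry.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:bcan} we prove Theorems~\ref{th:range} and~\ref{th:mmp}(2), and in Section~\ref{sec:mmp} we run the program. Section~\ref{sec:snc} treats snc resolutions of arbitrary b-divisors. Section~\ref{sec:brauer} is devoted to Brauer classes.

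Here is an application. In \cite[\S2.1]{C+17} a b-divisor is attached to an element of a Rost cycle module, provided that all its residues have finite order. This proviso can now be dropped.

\begin{corollary}\label{cor:rost}
Let $M$ be a cycle module over $\bk$, for instance Milnor $K$-theory, and let $\alpha\in M(K)$. Let $r_E\in\{1,2,\dots,\infty\}$ be the order of the residue $\partial_E\alpha$. Then $d_E=1-1/r_E$ defines a b-divisor for which the conclusions of Theorems~\ref{th:range}(2) and~\ref{th:mmp}(1) hold.
\end{corollary}

\begin{proof}
On each model only finitely many residues are non-zero \cite[Definition 2.1]{Ro96}, and the set $\{1-1/r\mid r=1,2,\dots,\infty\}$ satisfies the DCC.
\end{proof}

Two things are not settled here. We do not prove termination of arbitrary sequences of flips, which is the same problem as in the log MMP. Also, Theorem~\ref{th:brauer} concerns all models at once, and for a single model we only have obstructions.

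\begin{question}
Which classes $\alpha$ with some $r_E\ge4$ have at least one projective snc b-terminal model?
\end{question}

Throughout, a \emph{model} is a normal quasi-projective variety with function field $K$. A \emph{resolution} of $X$ is a projective birational morphism $Y\to X$ from a model, which need not be smooth. We follow \cite{KM98} for the terminology of the log MMP.

\section{Discrepancies of b-log varieties}\label{sec:prelim}

\subsection{Recap on b-discrepancy}

A \emph{b-divisor} $\bfD$ will mean a function $E\mapsto d_E\in[0,1]$ on the divisorial valuations of $K$ such that $\bfD_X=\sum_{E\subset X}d_EE$ is a finite sum on each model $X$. It is \emph{fractional} if all $d_E<1$. We put
\[
\ell_E=1-d_E .
\]
The pair $(X,\bfD)$ is a \emph{b-log variety}. It is \emph{snc} if $X$ is smooth and $\Supp\bfD_X$ has simple normal crossings.

If $K_X+B$ is $\R$-Cartier, $A(E;X,B)$ denotes the log discrepancy of a divisor $E$ over $X$. We do not require $B$ to be effective. If $K_X+\bfD_X$ is $\R$-Cartier, set
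\[
b'(E;X,\bfD)=A(E;X,\bfD_X)-\ell_E .
\]
This vanishes when $E$ is a divisor on $X$. We say that $(X,\bfD)$ is \emph{b-canonical} (resp.\ \emph{b-terminal}) if $K_X+\bfD_X$ is $\R$-Cartier and $b'(E;X,\bfD)\ge0$ (resp.\ $>0$) for all exceptional $E$ over $X$. For fractional $\bfD$ these are the notions of \cite{C+17}. The normalized discrepancy $b=b'/\ell_E$ used there is undefined when $d_E=1$, so we work with $b'$.

\begin{lemma}\label{lem:compare}
Let $(Y,\bfD)$ be b-canonical and let $K_Y+B$ be $\R$-Cartier. If $A(E;Y,B)\ge\ell_E$ for all prime divisors $E$ on $Y$, then the same holds for all divisors $E$ over $Y$.
\end{lemma}

\begin{proof}
The hypothesis says that $B\le\bfD_Y$. Hence $A(E;Y,B)\ge A(E;Y,\bfD_Y)\ge\ell_E$.
\end{proof}

The \emph{b-log canonical ring} is
\[
R(K,\bfD)=\bigoplus_{m\ge0}\bigl\{\omega\in(\Omega^n_{K/\bk})^{\otimes m}\bigm|\ord_E\omega+md_E\ge0\text{ for all }E\bigr\}.
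\]
For $B=-\frac1m\divi_Y\omega$ we have $A(E;Y,B)=1+\frac1m\ord_E\omega$. So Lemma~\ref{lem:compare} shows, as in \cite{GI21}, that on every projective b-canonical model $Y$,
\begin{equation}\label{eq:ring}
R(K,\bfD)=\bigoplus_{m\ge0}H^0\bigl(Y,\lfloor m(K_Y+\bfD_Y)\rfloor\bigr).
\end{equation}

\subsection{Toroidal divisors}

By an \emph{snc couple} $(X,\Sigma)$ we mean a smooth model with a reduced snc divisor $\Sigma\supset\Supp\bfD_X$. A log resolution of any b-log variety provides one. A \emph{stratum} is an irreducible component of an intersection of components of $\Sigma$.

Let $Z$ be a stratum of codimension $k$, lying on the components $S_1,\dots,S_k$, which have equations $x_1,\dots,x_k$ in $\cO_{X,Z}$. For a primitive vector $w\in\Z_{\ge0}^k$ let $E_w$ be the monomial valuation with $\ord_{E_w}x_i=w_i$. Divisors of this form are called \emph{toroidal}. We write $\ell_w=\ell_{E_w}$ and $\ell_i=\ell_{S_i}$.

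We use the following standard facts; compare \cite[\S2.3]{KM98} and \cite[\S4]{C+17}. The number $A(E;X,\Sigma)$ is a non-negative integer, and it is zero exactly when $E$ is toroidal. Blowing up a stratum gives an snc couple with the same toroidal divisors, and amounts to a star subdivision of the cone complex of $(X,\Sigma)$. Any finite set of toroidal divisors can be extracted by such blow-ups. Finally,
\begin{equation}\label{eq:toric}
b'(E_w;X,\bfD)=w_1\ell_1+\dots+w_k\ell_k-\ell_w .
\end{equation}

\begin{lemma}\label{lem:nontoroidal}
If $E$ is exceptional and not toroidal, then $b'(E;X,\bfD)\ge0$, and the inequality is strict if $\bfD$ is fractional.
\end{lemma}

\begin{proof}
We have $A(E;X,\bfD_X)=A(E;X,\Sigma)+\ord_E(\Sigma-\bfD_X)\ge1\ge\ell_E$. If $\bfD$ is fractional and the centre of $E$ lies in $\Sigma$, the second summand is positive. If the centre does not lie in $\Sigma$, the first summand is at least $2$.
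\end{proof}

\section{b-canonical resolutions}\label{sec:bcan}

\subsection{A criterion}

To a stratum $Z$ of codimension $k$ we attach a system of linear inequalities in $u\in\R^k$:
\begin{equation}\label{eq:system}
u\cdot w\ge\ell_w\qquad\text{for all primitive }w\in\Z^k_{\ge0}.
\end{equation}

\begin{theorem}\label{th:criterion}
Let $\bfD$ be any b-divisor and $(X,\Sigma)$ an snc couple. The following are equivalent.
\begin{enumerate}
\item $(X,\bfD)$ has a b-canonical resolution.
\item For each stratum $Z$, the system \eqref{eq:system} is equivalent to a finite subsystem.
\item $(X,\bfD)$ has an admissible resolution.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1).

Assume (1), with resolution $Y\to X$, and fix $Z$. After removing from $X$ the strata which do not contain $Z$, we have $\Sigma=S_1+\dots+S_k$, and the toroidal divisors are exactly the $E_w$. Let $F$ be the finite set of $w$ for which $E_w$ is a divisor on $Y$. It contains the standard basis. Suppose that $u\cdot w\ge\ell_w$ for all $w\in F$, so that all $u_i\ge0$. Put $B=\sum(1-u_i)S_i$. Then $A(E_w;X,B)=u\cdot w$, while $A(E;X,B)\ge1$ for non-toroidal $E$. Lemma~\ref{lem:compare}, applied to the crepant pull-back of $B$ to $Y$, gives $u\cdot w\ge\ell_w$ for all $w$. This proves (2).

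Assume (2), and let $F_Z$ index a finite subsystem equivalent to \eqref{eq:system}. We prove (3) in three steps.

\smallskip
\emph{Step 1: a relative minimal model.} Let $g\colon(W,\Sigma_W)\to(X,\Sigma)$ be a sequence of blow-ups of strata such that $E_w$ is a divisor on $W$ for all $Z$ and all $w\in F_Z$. For small rational $\varepsilon>0$ put $\Theta=\Sigma_W-\varepsilon g^*\Sigma$. Then $(W,\Theta)$ is klt and $K_W+\Theta$ is pulled back from $X$. The pair $(W,\frac12(\Theta+\bfD_W))$ is klt, and its log canonical divisor equals $\frac12(K_W+\bfD_W)$ up to a pull-back from $X$. Since $g$ is birational, every divisor is big over $X$. By \cite[Corollary 1.4.2]{BCHM}, a $(K_W+\bfD_W)$-MMP over $X$ with ample scaling therefore ends with a minimal model $f\colon V\to X$.

The variety $V$ is $\Q$-factorial, $(V,\bfD_V)$ is dlt, and $K_V+\Sigma_V=f^*(K_X+\Sigma)$. Put $L=\Sigma_V-\bfD_V\ge0$. Then $-L$ is $f$-nef, and
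\begin{equation}\label{eq:L}
A(E;V,\bfD_V)=A(E;X,\Sigma)+\ord_EL .
\end{equation}

\smallskip
\emph{Step 2: $(V,\bfD)$ is b-canonical.} For non-toroidal $E$, the right-hand side of \eqref{eq:L} is at least $1\ge\ell_E$. Now fix $Z$ and put $\psi(w)=\ord_{E_w}L$. We must show that $\psi(w)\ge\ell_w$ for all $w$. For $w\in F_Z$ this holds because log discrepancies do not decrease in the MMP:
\[
\psi(w)=A(E_w;V,\bfD_V)\ge A(E_w;W,\bfD_W)=\ell_w .
\]

We claim that $\psi$ is a minimum of finitely many linear functions. The pair $(V,\Theta_V)$ is klt, $K_V+\Theta_V$ is $f$-trivial and $f$ is birational. By the cone and base point free theorems, the $f$-nef cone is rational polyhedral and $f$-nef Cartier divisors are $f$-semi-ample. So the effective divisors $L'$ supported on $\Sigma_V$ with $-L'$ nef over $X$ form a rational polyhedral cone. Hence $L=\sum t_jL_j$, where $t_j\ge0$, each $L_j$ is an effective Cartier divisor supported on $\Sigma_V$, and $\cO_V(-L_j)$ is generated by the ideal $\mathfrak a_j=f_*\cO_V(-L_j)$.

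The components of $\Sigma_V$ are toroidal. So in $\cO_{X,Z}$ the ideal $\mathfrak a_j$ is a finite intersection of valuation ideals of monomial valuations. It is therefore generated by finitely many monomials $x^m$, and $\ord_{E_w}L_j$ is the minimum of the corresponding numbers $m\cdot w$. Summing over $j$ proves the claim.

Let $w\mapsto u\cdot w$ be one of the linear functions whose minimum is $\psi$. Then $u\cdot w\ge\psi(w)\ge\ell_w$ for $w\in F_Z$. By the choice of $F_Z$, we get $u\cdot w\ge\ell_w$ for all $w$. Taking the minimum over $u$ gives $\psi(w)\ge\ell_w$.

\smallskip
\emph{Step 3: terminalization outside the reduced boundary.} Let $\mathfrak E$ be the set of exceptional divisors $E$ over $V$ with $b'(E;V,\bfD)=0$ whose centre does not lie in $\lfloor\bfD_V\rfloor$. They have log discrepancy at most $1$, and the pair is klt outside $\lfloor\bfD_V\rfloor$. So $\mathfrak E$ is finite \cite[Proposition 2.36]{KM98}. Near the generic point of a log canonical centre, $V$ is smooth and $\bfD_V$ is reduced. If the centre of $E\in\mathfrak E$ contained such a point, $E$ would have log discrepancy at least $2$. Thus it contains no log canonical centre.

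By \cite[Corollary 1.4.3]{BCHM} there is a resolution $\pi\colon Y\to V$, with $Y$ $\Q$-factorial, whose exceptional divisors are exactly the members of $\mathfrak E$. We have $K_Y+\bfD_Y=\pi^*(K_V+\bfD_V)$, so $b'$ is unchanged. As $V$ is $\Q$-factorial, $\pi$ is an isomorphism away from the centres of the members of $\mathfrak E$. In particular it is an isomorphism over the generic points of the log canonical centres, so $(Y,\bfD_Y)$ is dlt. Finally $\pi^*\lfloor\bfD_V\rfloor=\lfloor\bfD_Y\rfloor$. Hence every exceptional divisor over $Y$ with $b'=0$ has its centre in $\lfloor\bfD_Y\rfloor$, and $(Y,\bfD)$ is admissible.
\end{proof}

\begin{corollary}\label{cor:dcc}
If $\bfD$ is fractional, or if its set of coefficients $I$ satisfies the DCC, then every model has an admissible resolution.
\end{corollary}

\begin{proof}
After a log resolution we have an snc couple, and we check condition (2) at a stratum. We begin with the inequalities $u_i\ge\ell_i\ge0$. If $\bfD$ is fractional, they imply the inequality for $w$ as soon as $\sum w_i\ell_i\ge1$. This leaves finitely many $w$.

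Now let $I$ satisfy the DCC. The inequalities with $\ell_w=0$ follow from $u_i\ge0$. The others read $u\cdot p_w\ge1$, where $p_w=w/\ell_w$. The coordinates of $p_w$ lie in
\[
T=\Bigl\{\frac a{1-d}\Bigm| a\in\Z_{\ge0},\ d\in I\setminus\{1\}\Bigr\}.
\]
This is the set of products of two DCC sets of non-negative numbers, so it satisfies the DCC. Thus every sequence in $T^k$ has a subsequence which is non-decreasing in each coordinate. As in Dickson's lemma, it follows that the set of all $p_w$ has finitely many minimal elements for the coordinatewise order, and that each $p_w$ dominates one of them. Since all $u_i\ge0$, the inequalities for the minimal elements imply the rest.
\end{proof}

\subsection{Failure without the descending chain condition}

\begin{proposition}\label{prop:failure}
Let $n\ge2$, and suppose that $I$ contains $0$, $1$ and a sequence $1>d_1>d_2>\cdots$. Then there is a b-divisor $\bfD$ on $K$ with coefficients in $I$ which has no projective b-canonical model, and for which $R(K,\bfD)$ is not finitely generated.
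\end{proposition}

\begin{proof}
The numbers $\lambda_j=1-d_j$ increase strictly to a limit $\lambda\le1$. On a smooth projective model $X$ choose an snc divisor $\Sigma=S_1+S_2+S_3$ with all $S_i$ and $K_X+S_3$ ample. Let $Z$ be a component of $S_1\cap S_2$, and put $E_j=E_{(j,1)}$ for $j\ge1$. Give $\bfD$ the coefficient $d_j$ along $E_j$, the coefficient $1$ along the $S_i$ and along all other divisors exceptional over $X$, and the coefficient $0$ elsewhere. This is a b-divisor, because each model carries only finitely many divisors exceptional over $X$.

Let $G\sim_\R K_X+\Sigma$ be effective. Then
\begin{equation}\label{eq:G}
A(E_j;X,\Sigma-G)=\ord_{E_j}G,\qquad A(E;X,\Sigma-G)\ge\ell_E\ \text{ for all other }E .
\end{equation}
For $a,b\in[0,1]$ the divisor $K_X+\Sigma-aS_1-bS_2$ is ample. So there is such a divisor $G_{a,b}$ which equals $aS_1+bS_2$ near the generic point of $Z$, and then $\ord_{E_j}G_{a,b}=ja+b$. If $a,b$ are rational, we take $G_{a,b}$ to be a $\Q$-divisor which is $\Q$-linearly equivalent to $K_X+\Sigma$.

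Suppose that $Y$ is a projective b-canonical model. Choose $j$ so that no $E_i$ with $i>j$ is a divisor on $Y$, and put $B=\Sigma-G_{0,\lambda_j}$. Since $K_X+B\sim_\R0$, there is a divisor $B_Y$ with $K_Y+B_Y\sim_\R0$ and the same log discrepancies. By \eqref{eq:G} it satisfies the hypothesis of Lemma~\ref{lem:compare}. The conclusion of that lemma for $E_{j+1}$ is $\lambda_j\ge\lambda_{j+1}$, which is false.

Next, for a non-zero form $\omega$ of degree $m>0$ put $G_\omega=\frac1m\divi_X\omega+\Sigma$. By \eqref{eq:G}, $\omega$ lies in $R(K,\bfD)$ if and only if $G_\omega\ge0$ and $\ord_{E_j}G_\omega\ge\lambda_j$ for all $j$. In that case $\ord_{E_j}G_\omega\ge\lambda$ for all large $j$, since these orders lie in $\frac1m\Z$. If the ring were finitely generated, one index $j$ would serve for a set of homogeneous generators, and hence for all $\omega$ in the ring. Fix this $j$, and choose rational numbers $a,b$ with
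\[
\lambda_{2j}\le b<\lambda,\qquad \frac{\lambda-b}{2j}\le a<\frac{\lambda-b}{j}.
\]
Then $ia+b\ge\lambda_i$ for all $i$, so $G_{a,b}=G_\omega$ for some $\omega\in R(K,\bfD)$. But $\ord_{E_j}G_{a,b}=ja+b<\lambda$, a contradiction.
\end{proof}

Corollary~\ref{cor:dcc} and Proposition~\ref{prop:failure} prove Theorems~\ref{th:range} and~\ref{th:mmp}(2).

\section{The minimal model program for admissible b-log varieties}\label{sec:mmp}

As in \cite[\S3]{C+17}, the contractions and flips of $(Y,\bfD)$ are by definition those of $(Y,\bfD_Y)$.

\begin{lemma}\label{lem:preserve}
If $(Y,\bfD)$ is admissible and $\varphi\colon Y\dashrightarrow Y'$ is a divisorial contraction or a flip, then $(Y',\bfD)$ is admissible.
\end{lemma}

\begin{proof}
We have $\bfD_{Y'}=\varphi_*\bfD_Y$, and $(Y',\bfD_{Y'})$ is $\Q$-factorial and dlt \cite[\S3.7]{KM98}. By \cite[Lemma 3.38]{KM98},
\[
b'(E;Y',\bfD)\ge b'(E;Y,\bfD)\ge0,
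\]
and the first inequality is strict unless $\varphi$ is an isomorphism at the generic point of the centre of $E$. Suppose that $E$ is exceptional over $Y'$ and $b'(E;Y',\bfD)=0$. Then $E$ is also exceptional over $Y$, with $b'(E;Y,\bfD)=0$. Its centre on $Y$ lies in $\lfloor\bfD_Y\rfloor$, so its centre on $Y'$ lies in $\lfloor\bfD_{Y'}\rfloor$.
\end{proof}

We need the following results on a projective $\Q$-factorial dlt pair $(Y,B)$ with rational boundary.
\begin{itemize}
\item If $K_Y+B$ is pseudo-effective, then the pair has a minimal model \cite{OA1}.
\item If the pair has a minimal model, or if $K_Y+B$ is not pseudo-effective, then an MMP with ample scaling terminates \cite[Theorem 1.9]{Bi12}, \cite[Corollary 1.3.3]{BCHM}.
\item If $K_Y+B$ is nef, then it is semi-ample \cite{OA2}.
\end{itemize}
See also \cite[Theorem 1.1]{HJL} for the first and third statements over $\mathbb C$.

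\begin{proof}[Proof of Theorem~\ref{th:mmp}(1)]
Corollary~\ref{cor:dcc} gives a projective admissible model. Run an MMP with ample scaling on it. This ends with a model $Y$, which is admissible by Lemma~\ref{lem:preserve}. Either $Y$ is a Mori fibre space, or $K_Y+\bfD_Y$ is nef and hence semi-ample. By \eqref{eq:ring}, the ring $R(K,\bfD)$ equals $\bk$ in the first case and is finitely generated in the second.
\end{proof}

\section{Snc b-terminal resolutions}\label{sec:snc}

From now on $\bfD$ is fractional.

\subsection{Existence}

\begin{proposition}\label{prop:positive}
Suppose that all $d_E\le2/3$, and that the following holds.
\begin{itemize}
\item[$(*)$] At each codimension two stratum of an snc couple with $\ell_1=\ell_2=1/3$, we have $\ell_{(2,1)}=1$ if and only if $\ell_{(1,2)}=1$.
\end{itemize}
Then every snc couple becomes b-terminal after finitely many suitable blow-ups of strata. In particular, every model has an snc b-terminal resolution.
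\end{proposition}

\begin{proof}
Define the \emph{height} $h(\sigma)$ of a maximal cone $\sigma$ of the cone complex to be the sum of the coefficients $d_S$ over the rays $S$ of $\sigma$. Suppose that the couple is not b-terminal. By Lemma~\ref{lem:nontoroidal} and \eqref{eq:toric}, there are a stratum $Z$ of codimension $k\ge2$ and a primitive vector $w$ with positive entries such that $\sum w_i\ell_i\le\ell_w\le1$. Since all $\ell_i\ge1/3$, the vector $w$ is $(1,1)$, $(1,1,1)$ or $(2,1)$, up to order.

In the first two cases blow up $Z$. The new ray is $E_w$, and $\ell_w\ge\ell_i+1/3$ for each $i$. Every maximal cone containing the cone of $Z$ is cut into cones in which one $S_i$ is replaced by $E_w$. So the height drops by at least $1/3$.

In the third case $\ell_1=\ell_2=1/3$ and $\ell_{(2,1)}=1$, so $\ell_{(1,2)}=1$ by $(*)$. Three blow-ups subdivide the cone of $Z$ by the rays
\[
(1,0),\ (2,1),\ (1,1),\ (1,2),\ (0,1).
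\]
The coefficients of two consecutive rays add up to at most $2/3$, whereas $d_{S_1}+d_{S_2}=4/3$. So every maximal cone containing the cone of $Z$ is cut into cones whose height is smaller by at least $2/3$.

In all cases the remaining maximal cones are untouched. Thus, in the finite multiset of non-negative integers $\lfloor3h(\sigma)\rfloor$, some members are each replaced by finitely many smaller ones. This cannot continue for ever.
\end{proof}

\subsection{An obstruction in codimension two}

Let $Z$ be a codimension two stratum of an snc couple $(X,\Sigma)$, with generic point $\eta$. Consider cones $[u,v]\subset\R_{\ge0}^2$ spanned by a basis $u,v$ of $\Z^2$. The \emph{children} of $[u,v]$ are $[u,u+v]$ and $[u+v,v]$. Call $[u,v]$ \emph{bad} if there are coprime integers $i,j>0$ with
\[
i\ell_u+j\ell_v\le\ell_{iu+jv}.
\]
Call $Z$ \emph{persistent} if there is an infinite sequence of bad cones $\sigma_0=\R_{\ge0}^2,\sigma_1,\sigma_2,\dots$, each a child of the one before.

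\begin{lemma}\label{lem:persistent}
Let $Z$ be persistent, let $U\subset X$ be an open neighbourhood of $\eta$, and let $Y\to U$ be a b-terminal resolution. Then $Y$ is singular at a point of codimension two.
\end{lemma}

\begin{proof}
Otherwise the two-dimensional scheme $Y\times_U\Spec\cO_{X,\eta}$ is regular. It is then obtained from $\Spec\cO_{X,\eta}$ by finitely many blow-ups of closed points \cite[Theorem 4.1]{Li69}. The cones $\sigma_t$ define a chain of infinitely near points $\eta_0=\eta,\eta_1,\dots$, where $\eta_t=E_u\cap E_v$ if $\sigma_t=[u,v]$. Let $\eta_t$ be the first of them which is not blown up. It is a point of $Y$, at which $\bfD_Y=d_{E_u}E_u+d_{E_v}E_v$. Since $\sigma_t$ is bad, \eqref{eq:toric} gives an exceptional divisor over $Y$ with $b'\le0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:snc}]
If $I\subset[0,2/3)$, then $(*)$ is vacuous and Proposition~\ref{prop:positive} applies. Suppose instead that $d\in I$ and $d\ge2/3$. Take a smooth projective model with an snc divisor $S_1+S_2$, and a component $Z$ of $S_1\cap S_2$. Give $\bfD$ the coefficient $d$ along $E_{(1,0)}$ and along $E_{(t,1)}$ for all $t\ge0$, and the coefficient $0$ elsewhere. The cone $\sigma_t=[(1,0),(t,1)]$ is bad, because
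\[
\ell_{(1,0)}+2\ell_{(t,1)}=3(1-d)\le1=\ell_{(2t+1,2)}.
\]
So $Z$ is persistent, and Lemma~\ref{lem:persistent} applies.
\end{proof}

\section{Brauer classes}\label{sec:brauer}

\subsection{Ramification in codimension two}

Let $\alpha\in\Br K$ be killed by $m$, and fix a primitive $m$-th root of unity. The residue $\partial_E\alpha$ then lies in $\bk(E)^*/\bk(E)^{*m}$. Its order is $r_E$, and for $\bfD=\bfD_\alpha$ we have $\ell_E=1/r_E$. Since $-1$ is an $m$-th power, the residue of a symbol $(f,g)=(f,g)_m$ is the class of $f^{\ord_Eg}/g^{\ord_Ef}$. The local form below is well known; see \cite{Sa97}.

\begin{lemma}\label{lem:local}
Let $\cO$ be the local ring of a smooth model at a point of codimension two, with residue field $\kappa$ and regular parameters $x,y$. Suppose that $\alpha$ is unramified along the prime divisors of $\Spec\cO$ other than $S_1=\{x=0\}$ and $S_2=\{y=0\}$. Then
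\[
\alpha=\alpha_0+(a,x)+(b,y)+e\,(x,y),\qquad\alpha_0\in\Br\cO,\quad a,b\in\cO^*,\quad e\in\Z/m .
\]
For primitive $w$ with $w_1,w_2>0$, the index $r_w$ of $E_w$ is the least common multiple of the order of $e$ and the order of $\bar a^{w_1}\bar b^{w_2}$ in $\kappa^*/\kappa^{*m}$.
\end{lemma}

\begin{proof}
The rings $\cO/(x)$ and $\cO/(y)$ are discrete valuation rings. So we may write $\partial_{S_1}\alpha=ay^{-e}$ and $\partial_{S_2}\alpha=bx^{e'}$ with $a,b\in\cO^*$. The secondary residues add up to zero \cite{BO74}, so $e'=e$. Subtracting the three symbols leaves an unramified class, which lies in $\Br\cO$ by purity. Finally, $\bk(E_w)=\kappa(t)$ with $t=x^{w_2}/y^{w_1}$, and $\partial_{E_w}\alpha=\bar a^{w_1}\bar b^{w_2}t^e$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $r\ge4$. Let $Z$ be a codimension two stratum at which $r_w$ is the order of $\phi(w)=w_1+w_2$ in $\Z/r$, for every primitive $w\in\Z^2_{\ge0}$. Then $Z$ is persistent.
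\end{lemma}

\begin{proof}
For $1\le j\le r-2$, say that $[u,v]$ has \emph{type $j$} if $(\phi(u),\phi(v))=\pm(1,j)$ in $(\Z/r)^2$. Such a cone is bad, because $\phi((r-j)u+v)=0$ and
\[
(r-j)\ell_u+\ell_v=\frac{r-j+\gcd(j,r)}{r}\le1 .
\]
The quadrant has type $1$. If $[u,v]$ has type $j<r-2$, its child $[u,u+v]$ has type $j+1$. If it has type $r-2$, then $\phi$ takes the values $(-1,-2)$ on its child $[u+v,v]$. As $2\le r-2$, this child has type $2$. So we can continue indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:brauer}]
Assume (1). Then all $d_E\le2/3$, and by Proposition~\ref{prop:positive} it is enough to check $(*)$. In Lemma~\ref{lem:local}, suppose that $r_{S_1}=r_{S_2}=3$ and $r_{(2,1)}=1$. Then $e=0$ and $\bar a^2\bar b$ is trivial. As $e=0$, the units $a$ and $b$ represent the residues along $S_1$ and $S_2$. So $\bar a^3$ and $\bar b^3$ are trivial. Hence $\bar a\bar b^2$ is trivial, and $r_{(1,2)}=1$. The converse is symmetric. This proves (2), and (2) clearly implies (3).

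Now suppose that $r=r_S\ge4$ for some $S$. Choose a projective snc model $X$ on which $S$ is a divisor. The residue $\partial_S\alpha$ defines an irreducible cyclic \'etale cover of degree $r$ of a dense open subset of $S$. Let $T$ be a general very ample divisor on $X$, and put $\Sigma=\Supp\bfD_X+T$. Since $\dim S\ge2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo83} shows that $Z=S\cap T$ and its preimage in the cover are irreducible.

Apply Lemma~\ref{lem:local} at $Z$, with $S_1=S$ and $S_2=T$. As $\partial_T\alpha$ is trivial, $e=0$ and $\bar b$ is trivial. By the irreducibility of the preimage, $\bar a$ has order $r$. So $r_w$ is the order of $w_1$ in $\Z/r$. On the blow-up of $X$ along $Z$, the stratum with rays $(1,0)$ and $(1,1)$ therefore satisfies the hypothesis of Lemma~\ref{lem:cycle}. By Lemma~\ref{lem:persistent}, (3) fails for this blow-up.
\end{proof}

\begin{remark}\label{rem:surface}
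If $n=2$, then $\kappa=\bk$, so all the divisors $E_w$ centred at a given node have the same ramification index. By \eqref{eq:toric}, blowing up each node of an snc couple once gives a b-terminal model.
\end{remark}

\subsection{Classes with no smooth b-terminal model}

\begin{proof}[Proof of Theorem~\ref{th:none}(1)]
Let $X$ be a smooth projective model, and let $H$ be a very ample divisor with $K_X+H$ ample. Take general members $S_1,S_2,T$ of $|rH|$, and functions $f,g$ with
\[
\divi f=S_1+S_2-2rH,\qquad\divi g=T-rH.
\]
Let $\alpha=(g,f)_r$ and $\Sigma=S_1+S_2+T$. The residue along each component of $\Sigma$ has a simple zero or pole, so it has order $r$. Thus the symbol algebra is a division algebra, $\bfD_X=(1-\frac1r)\Sigma$, and $K_X+\bfD_X$ is ample.

The stratum $Z=S_1\cap S_2$ is irreducible of dimension $n-2\ge1$. Its canonical divisor is ample, so it is not uniruled. The function $g|_Z$ has a simple zero, so it has order $r$ modulo $r$-th powers. By Lemmas~\ref{lem:local} and~\ref{lem:cycle}, $Z$ is persistent.

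We check that $(X,\bfD)$ is b-canonical. Let $E$ be an exceptional toroidal divisor, and put $P=\ord_E(S_1+S_2)>0$ and $Q=\ord_ET$. Then $A(E;X,\bfD_X)=(P+Q)/r$. If $Q=0$, the centre is $Z$ and $\ell_E=\gcd(P,r)/r$. If $Q>0$, the residue is an element of the function field of the centre times a monomial in the local equations of $\Sigma$. The exponent of this monomial is $\gcd(P,Q)$ times a primitive vector, so $\ell_E\le\gcd(P,Q,r)/r$. In both cases $b'(E;X,\bfD)\ge0$. By Lemma~\ref{lem:nontoroidal} and \eqref{eq:ring}, $(X,\bfD)$ is b-canonical and $X=\Proj R(K,\bfD)$.

Let $Y$ be any projective b-terminal model. Then $(Y,\bfD_Y)$ is klt, and by \eqref{eq:ring} it is of general type with log canonical model $X$. By \cite{BCHM} there is a diagram
\[
Y\leftarrow Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_s\to X,
\]
where $Y_0\to Y$ is a small $\Q$-factorialization and the dashed arrows are divisorial contractions and flips. Say that a model $V$ \emph{lies over $Z$} if some open subset $V^\circ\subset V$ is mapped by a proper morphism onto a neighbourhood $U$ of the generic point $\eta$ of $Z$, compatibly with $K$. By Lemma~\ref{lem:persistent} it suffices to show that $Y$ lies over $Z$.

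Let $V'\to V$ be a birational morphism of projective models. If $V$ lies over $Z$, then so does $V'$. We claim that the converse holds if the morphism is small and $V$ carries a klt pair. Indeed, the fibres are then rationally chain connected \cite[Corollary 1.5]{HM07}. So the components of the exceptional locus are uniruled, and they have dimension at most $n-2$. If the image in $U$ of one of them contained $\eta$, that component would be generically finite over $Z$, and $Z$ would be uniruled. So after shrinking $U$, the open set $V'^\circ$ avoids the exceptional locus and is isomorphic to an open subset of $V$. This proves the claim.

The base of each flip carries a klt pair, and so does $Y$. Moving through the diagram from right to left, we conclude that $Y$ lies over $Z$.
\end{proof}

\subsection{An obstruction from modular symbols}

Let $n=3$ and let $p\ge5$ be prime.

\begin{definition}
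A \emph{modular symbol} is a symmetric function $\la\ ,\ \ra\colon\F_p^2\to\Q$, odd in each variable, such that
\[
s(a,b,c):=\la a,b\ra+\la b,c\ra+\la c,a\ra
\]
vanishes whenever $a+b+c=0$.
\end{definition}

These are the rational linear forms on the group $\mathcal M_2^-(\Z/p)$ of \cite{KPT23}. The definition gives
\begin{equation}\label{eq:symbol}
\la a,0\ra=\la a,a\ra=0,\qquad\la a,b\ra=\la a,a+b\ra+\la a+b,b\ra,\qquad s(a,-a,b)=0 .
\end{equation}
The next lemma follows from \cite{KPT23}, but it has a short direct proof.

\begin{lemma}\label{lem:exists}
For $p\ge11$ there is a non-zero modular symbol. For $p=11$ there is one with $\la1,3\ra=1$.
\end{lemma}

\begin{proof}
The symmetric functions which are odd in each variable and vanish on the diagonal form a space of dimension $(p-1)(p-3)/8$. We must impose one relation for each triple of non-zero elements with sum zero, up to order and common sign. There are $(p-1)/2$ such triples with a repeated entry, and $(p-1)(p-5)/12$ others. This leaves a space of dimension at least $(p-1)(p-11)/24$.

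For $p=11$ put $\la1,3\ra=\la1,4\ra=\la4,5\ra=1$ and $\la2,3\ra=\la2,5\ra=-1$, and let the other values with $1\le a\le b\le5$ be zero. The relations to be checked are $\la a,2a\ra=0$ and those for $(1,2,-3)$, $(1,3,-4)$, $(1,4,-5)$, $(2,3,-5)$ and $(2,4,5)$. They all hold.
\end{proof}

Fix a modular symbol. Let $F$ be the function field of a surface and let $f\in F^*/F^{*p}$. Choose a smooth projective model of $F$, and an snc curve on it which contains every curve $C$ with $\ord_Cf\not\equiv0\pmod p$. Put
\[
\mu(f)=\sum\la\ord_Cf,\ord_{C'}f\ra,
\]
where the sum runs over the nodes of the snc curve, and $C,C'$ are the two branches at the node. By \eqref{eq:symbol}, this is unchanged if we enlarge the curve or blow up a point. So it depends only on $f$. For $\alpha\in\Br K$ killed by $p$, put $\mu_E=\mu(\partial_E\alpha)$.

\begin{lemma}\label{lem:mu}
If $(X,\Sigma)$ is a projective snc couple for $\bfD_\alpha$, then $\mu_E=0$ for every divisor $E$ exceptional over $X$. Hence
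\[
\mu(\alpha):=\sum_E\mu_E=\sum_{S\subset\Sigma}\mu_S
\]
depends only on $\alpha$.
\end{lemma}

\begin{proof}
By Hironaka's theorem, $E$ is extracted by a sequence of blow-ups whose centres are smooth and have normal crossings with the total boundary. So we may assume that $E$ is the exceptional divisor of a single such blow-up. By Lemma~\ref{lem:local}, the order of $\partial_E\alpha$ is zero modulo $p$ along each curve in $E$ which lies on no other boundary component.

If the centre is a point, the other components cut out at most three lines in general position on $E=\PP^2$. The orders $a,b,c$ along them add up to zero, where a missing line counts as order $0$. So $\mu_E=s(a,b,c)=0$.

If the centre is a curve, they cut out some fibres and at most two disjoint sections of the ruled surface $E$. Restricting to a general fibre shows that the orders along the sections are $a$ and $-a$, with the same convention. So a fibre of order $b$ contributes $\la a,b\ra+\la-a,b\ra=0$.
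\end{proof}

We can compute $\mu(\alpha)$ at the triple points of $\Sigma$. Let $P\in S_1\cap S_2\cap S_3$ be one, with local equations $x_1,x_2,x_3$. Subtract from $\alpha$ the terms $e\,(x_i,x_j)$ given by Lemma~\ref{lem:local} on the three double curves through $P$. The residues of the difference are represented by units, since the rings $\cO_{S_i,P}$ are factorial. By purity,
\begin{equation}\label{eq:triple}
\alpha=\alpha_0+\sum_i(u_i,x_i)+c_1(x_2,x_3)+c_2(x_3,x_1)+c_3(x_1,x_2),
\end{equation}
where $\alpha_0\in\Br\cO_{X,P}$, the $u_i$ are units, and $c_P=(c_1,c_2,c_3)\in\F_p^3$. The residue along $S_1$ is $u_1x_3^{c_2}x_2^{-c_3}$, so $P$ contributes $-\la c_2,c_3\ra$ to $\mu_{S_1}$. The same holds cyclically. Therefore
\begin{equation}\label{eq:mu}
\mu(\alpha)=-\sum_Ps(c_P).
\end{equation}

\begin{theorem}\label{th:obstruction}
Let $\alpha$ be the class of a division algebra of degree $p$ over $K$. If $\bfD_\alpha$ has a projective snc b-terminal model, then $\mu(\alpha)=0$ for every modular symbol.
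\end{theorem}

\begin{proof}
Let $X$ be such a model and let $\Sigma=\Supp\bfD_X$, so that all $\ell_i=1/p$. We show that $s(c_P)=0$ at each triple point $P$. This is clear if two of the $c_i$ vanish.

Suppose that no $c_i$ vanishes. By \eqref{eq:triple}, if $w$ has positive entries, then $\partial_{E_w}\alpha$ is the monomial whose exponent is the cross product $w\times c_P$. So $\ell_w=1$ whenever $w$ is proportional to $c_P$ modulo $p$. For $t\in\F_p^*$, let $w'$ be the vector of least positive residues of $tc_P$, and let $w$ be the primitive vector on its ray. Since $X$ is b-terminal, \eqref{eq:toric} gives $\sum w'_i\ge\sum w_i>p$. This says that the quotient singularity $\frac1p(c_1,c_2,c_3)$ is terminal. By the terminal lemma \cite{MS84}, two of the $c_i$ add up to zero. So $s(c_P)=0$ by \eqref{eq:symbol}.

It remains to exclude the case $c_3=0$, $c_1c_2\ne0$. Let $Z\subset S_1\cap S_2$ be the double curve through $P$, and put $\kappa=\bk(Z)$. In Lemma~\ref{lem:local} we have $e=0$, $a=u_1x_3^{c_2}$ and $b=u_2x_3^{-c_1}$. Thus $\bar a$ and $\bar b$ are non-trivial in $\kappa^*/\kappa^{*p}$.

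If they are dependent, then $\bar a^i\bar b^j$ is trivial for some $0<i,j<p$. Replacing $(i,j)$ by $(p-i,p-j)$ if necessary, and dividing by the greatest common divisor, we may assume that $i+j\le p$ and that $(i,j)$ is primitive. Then $b'(E_{(i,j)};X,\bfD_\alpha)\le0$, a contradiction.

If they are independent, pass to the field $\kappa((x_1))((x_2))$. There $\alpha_0$ vanishes, since $\Br\kappa=0$. The index formula over a complete discretely valued field \cite[Theorem 5.15]{JW90}, applied twice, shows that $(\bar a,x_1)+(\bar b,x_2)$ has index $[\kappa(\bar a^{1/p},\bar b^{1/p}):\kappa]=p^2$. This is impossible, because $\alpha$ has index $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:none}(2)]
By Lemma~\ref{lem:exists} there are a modular symbol and integers $0<a,b<p$ with $\la a,b\ra\ne0$. Let $F_1,F_2,F_3$ be general forms of degrees $a,a,b$ on $\PP^3$, and put
\[
\alpha=\bigl(F_1/F_2,\ F_3^a/F_2^b\bigr)_p .
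\]
This class is unramified outside the snc divisor $F_1F_2F_3=0$. At each of the $a^2b$ triple points we have $c_P=-(a,a,b)$. In particular $e\ne0$ on each double curve. So all three surfaces are ramified, and the symbol algebra is a division algebra. By Lemma~\ref{lem:local}, $r_w=p$ for every toroidal divisor centred on a double curve. By \eqref{eq:toric} and Lemma~\ref{lem:nontoroidal}, $(\PP^3,\bfD_\alpha)$ is b-terminal outside the triple points. On the other hand, \eqref{eq:mu} gives
\[
\mu(\alpha)=-a^2b\cdot s(a,a,b)=-2a^2b\,\la a,b\ra\ne0 .
\]
By Theorem~\ref{th:obstruction} there is no projective snc b-terminal model. For $p=11$ take $(a,b)=(1,3)$, and let $F_2=0$ be the plane at infinity.
\end{proof}

\end{document}
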